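# On the existence of optimal stationary transport maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the optimal stationary coupling problem of Gray, Neuhoff and Shields has a Monge solution for an i.i.d. target. Let the cost be twisted, and let the one-site law of the target have a bounded, compactly supported density. Every stationary source of finite entropy rate admits an optimal equivariant map if and only if two conditions hold: the cost has nonnegative cross-curvature, in the form of convex stability, and the one-site law is log-concave in each coordinate system induced by the cost. The optimal coupling is then unique. If either condition fails, some ergodic source of finite entropy rate has no optimal map. For the squared distance the criterion is log-concavity of the target. The result extends to random fields on countably infinite amenable groups.

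## 1. Introduction

Gray, Neuhoff and Shields (1975) extended Ornstein's $\bar d$ distance to general state spaces. For stationary laws $\mu,\nu$ and a cost $c$, their problem is
$$\bar c(\mu,\nu)=\min\{\mathbb E\,c(X_0,Y_0):\ (X,Y)\text{ jointly stationary},\ X\sim\mu,\ Y\sim\nu\}.\tag{1.1}$$
They showed that $\bar c$ is the limit of the transport costs per site between the $n$-dimensional marginals. A measurable map $S$ that commutes with the shift is called *equivariant*. It is an *optimal map* if $(X,S(X))$ attains (1.1).

Rüschendorf and Sei (2012) constructed classes of optimal maps. For the squared distance these are sums of shifted gradients of a convex function. For other costs their construction relies on a curvature condition, convex stability. In both cases the map comes first and $\nu$ is its image.

An analogue of the theorem of Brenier (1991) has to start from the marginals. Kolesnikov and Zaev (2017) asked for which ergodic marginals an optimal map exists. They obtained one for the squared distance, a class of Gibbs sources and a Gaussian product target. Their argument uses uniform log-concavity of the target. These works do not decide whether curvature and log-concavity are needed or only convenient. We show that for i.i.d. targets they are exactly what is needed.

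Let $E_1\subset\mathbb R^k$ be open and nonempty. Let $p$ be a probability measure on $\mathbb R^k$ with bounded density and compact support $E_2$, and put $\nu=p^{\mathbb Z}$. Let $c$ be $C^2$ near $E_1\times E_2$ and write $u(x,y)=\nabla_xc(x,y)$. We assume the usual twist condition:

**(T)** On $E_1\times E_2$ we have $\det D^2_{xy}c\ne0$, and the maps $u(x,\cdot)$ and $\nabla_yc(\cdot,y)$ are injective.

Put $U_x=u(x,E_2)$ and let $y_x:U_x\to E_2$ be the inverse of $u(x,\cdot)$. The two conditions of the paper are the following.

**(L)** For every $x\in E_1$, the image of $p$ under $u(x,\cdot)$ is log-concave. In particular $U_x$ is convex.

**(C)** For all $x,x'\in E_1$, the function $v\mapsto c(x,y_x(v))-c(x',y_x(v))$ is convex on $U_x$.

Condition (C) is the form of convex stability used in Appendix C of Rüschendorf and Sei (2012). Its relation to cross-curvature is recalled in Section 5.

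A stationary law $\mu$ is *admissible* if its one-site marginal has compact support in $E_1$ and its differential entropy rate
$$h(\mu)=\lim_n\tfrac1nh(X_1,\dots,X_n)=\inf_n\tfrac1nh(X_1,\dots,X_n)$$
is finite. All finite-dimensional marginals of $\mu$ then have densities.

**Theorem 1.1 (Existence of optimal stationary maps).** *The following are equivalent.*

*(a) Conditions (L) and (C) hold.*

*(b) For every admissible $\mu$, the optimal stationary coupling of $\mu$ and $\nu$ is unique and is given by an equivariant map.*

*(c) For every ergodic admissible $\mu$, there is an optimal map from $\mu$ to $\nu$.*

In finite dimension, (T) and a density for the source already give an optimal map. Convexity and curvature enter only in the regularity theory (Caffarelli 1992; Ma, Trudinger and Wang 2005; Loeper 2009). For stationary processes they decide existence.

The failure of (c) is not caused by a lack of maps. An ergodic admissible source has infinite Kolmogorov–Sinai entropy, so by the Sinai–Ornstein factor theorem it has equivariant maps onto $\nu$. For the sources constructed below, none of these is optimal. We do not treat dependent, atomic or unbounded targets, and we do not claim that our sources are mixing.

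Section 2 proves (a)⇒(b). Section 3, the main part of the paper, proves (c)⇒(a). The implication (b)⇒(c) is trivial. Section 4 treats random fields and Section 5 gives examples. Two finite-dimensional constructions are carried out in the appendices.

## 2. Optimal maps under log-concavity and nonnegative curvature

Each argument below involves only a compact set $E\subset E_1$, which we take to contain a ball. After changing $c$ outside a neighbourhood of $E\times E_2$, we may assume that $c\in C^2(\mathbb R^{2k})$ has compact support. Constants $C$ depend only on $c,p,E$. By (T) and compactness, on $E\times E_2$,
$$|y-y'|\le C|u(x,y)-u(x,y')|,\qquad |x-x'|\le C|\nabla_yc(x,y)-\nabla_yc(x',y)|.\tag{2.1}$$

For vectors with $n$ sites put $c_n(x,y)=\sum_ic(x_i,y_i)$, $u(x,y)=(u(x_i,y_i))_i$ and $|x|_1=\sum_i|x_i|$. For a random vector $X\in E^n$, let $\Phi(X)$ be the minimum of $\mathbb E\,c_n(X,Y)$ over couplings with $Y\sim p^n$.

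If the law $\alpha$ of $X$ has a density, this minimum is attained by an almost everywhere unique map $T_\alpha$ (Villani 2009, Chapter 10). There is a semiconcave potential $\phi_\alpha$ with
$$c_n(x,T_\alpha x)-c_n(x',T_\alpha x)\le\phi_\alpha(x)-\phi_\alpha(x')\quad\text{for all }x'.\tag{2.2}$$
We take $T_\alpha$ to be defined on all of $E^n$ by this potential. Where $\phi_\alpha$ is differentiable, $T_\alpha$ is continuous and $u(x,T_\alpha x)=\nabla\phi_\alpha(x)$.

We write $D(\cdot\|\cdot)$ for relative entropy and use the inequality of Marton (1986). It says that if $Q$ is a product measure on $n$ sites and $D(P\|Q)\le n\delta$, then $P$ and $Q$ can be coupled so that on average at most $n\sqrt\delta$ sites differ.

The following lemma is an analogue of an inequality of Kolesnikov (2004) for the squared distance. The Jacobian computation in its proof follows that of Sei (2013) on the sphere.

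**Lemma 2.1.** *Assume (L) and (C). If $\alpha,\beta$ have densities on $E^n$ and $D(\alpha\|\beta)\le n\delta$, then*
$$\int|T_\alpha-T_\beta|_1\,d\alpha\le Cn\delta^{1/8}.$$

**Proof.** We may assume $\delta\le1$. Put $\phi=(\phi_\alpha+\phi_\beta)/2$ and define $T$ almost everywhere by $u(x,Tx)=\nabla\phi(x)$. This is possible because the sets $U_x$ are convex. By (C), the pair $(T,\phi)$ satisfies (2.2) for $x'$ near $E^n$.

So $x$ minimizes $c_n(\cdot,Tx)-\phi$ over $E^n$. The minimal value is a Lipschitz function of the second argument, and where it is differentiable the minimizer is unique by (T). Hence almost every point has at most one preimage under $T$. The same holds for $T_\alpha$ and $T_\beta$.

At points of second differentiability in Alexandrov's sense, put
$$M=D^2_{xx}c_n(x,Tx)-D^2\phi(x),$$
and define $M_\alpha,M_\beta$ likewise. These matrices are positive semidefinite by (2.2). Expanding the midpoint inequality in (C) to second order at $x'=x$ gives $M\ge(M_\alpha+M_\beta)/2$.

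Let $\rho_x$ be the log-concave density of $u(x,Y)$ for $Y\sim p^n$. By (L), $\partial E_2$ is a null set and $p$ has a version that is continuous in the interior of $E_2$. Differentiating $u(x,Tx)=\nabla\phi(x)$ gives
$$p^n(Tx)\,|\det DT(x)|=\rho_x(\nabla\phi(x))\det M.$$
By the area formula, the corresponding expressions for $T_\alpha$ and $T_\beta$ equal the densities $\alpha(x)$ and $\beta(x)$. Both $\rho_x$ and the determinant are log-concave, so
$$p^n(Tx)\,|\det DT(x)|\ge\sqrt{\alpha(x)\beta(x)}\qquad\alpha\text{-a.e.}$$

Let $X\sim\alpha$, $Z=TX$, $Y=T_\alpha X$ and $Y'=T_\beta X$. The area formula shows that the law of $Z$ has relative entropy at most $n\delta/2$ with respect to $p^n$. For $Y'$ the bound $n\delta$ holds by data processing. The coupling $(X,Y')$ is optimal for its own marginals, by (2.2). Marton's inequality therefore gives
$$\mathbb E\,c_n(X,Z)\ge\Phi(X)-Cn\sqrt\delta,\qquad \mathbb E\,c_n(X,Y')\le\Phi(X)+Cn\sqrt\delta.\tag{2.3}$$
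It also shows that for bounded $f$, the sums $\mathbb E\sum_if(Z_i)$ and $\mathbb E\sum_if(Y_i')$ differ from $n\int f\,dp$ by at most $2\|f\|_\infty n\sqrt\delta$.

Fix the centre $x_0$ of a ball in $E$. Put $g_i(x',y)=c(X_i,y)-c(x',y)$ and
$$\mathcal D_i(x')=\tfrac12g_i(x',Y_i)+\tfrac12g_i(x',Y'_i)-g_i(x',Z_i).$$
By (C), $\mathcal D_i\ge0$ on the ball. Its first two derivatives are bounded, so $|\nabla\mathcal D_i(x_0)|^2\le C\mathcal D_i(x_0)$. By (2.3) and the statement after it, $\mathbb E\sum_i\mathcal D_i(x_0)\le Cn\sqrt\delta$. With $v=u(x_0,\cdot)$ this yields
$$\mathbb E\sum_i\big|v(Z_i)-\tfrac12(v(Y_i)+v(Y_i'))\big|\le Cn\delta^{1/4}.$$
The sums of $\mathbb E|v|^2$ for $Y$, $Y'$ and $Z$ agree up to $Cn\sqrt\delta$. The parallelogram identity gives $\mathbb E\sum_i|v(Y_i)-v(Y_i')|^2\le Cn\delta^{1/4}$. Now use (2.1) and the Cauchy–Schwarz inequality. □

An optimal stationary coupling is only nearly optimal on finite blocks, so Lemma 2.1 does not apply to it directly. We compare it with exact block maps by perturbing the source inside small cubes.

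**Theorem 2.2 (Optimal couplings are maps).** *Assume (L) and (C), and let $\mu$ be admissible. Then the optimal stationary coupling of $\mu$ and $\nu$ is unique and is given by an equivariant map.*

**Proof.** Let $(X,Y)$ be optimal, and let $E$ be a neighbourhood of the support of $X_0$. For dyadic $\sigma$, let $[x]_\sigma$ be the centre of the dyadic cube of side $\sigma$ that contains $x$. Put $X_i^\sigma=[X_i]_\sigma+\sigma V_i$, where the $V_i$ are i.i.d., uniform on $[-\frac12,\frac12]^k$, and independent of $(X,Y)$. The block entropies of $X^\sigma$ decrease to those of $X$ as $\sigma\to0$.

Fix $\tau\in(0,\frac12)$. Choose $l$ and $\sigma_0$ such that the law $\beta_0$ of $(X_1^{\sigma_0},\dots,X_l^{\sigma_0})$ has entropy at most $l(h(\mu)+\tau^4)$. Restrict all processes to $n=rl$ sites. Put $\beta=\beta_0^r$ and $W=T_\beta X$, where $T_\beta$ applies $T_{\beta_0}$ to each $l$-block. Let $\zeta_i$ be the unit vector in the direction of $u(X_i,W_i)-u(X_i,Y_i)$, or $0$ if this difference vanishes. For $\sigma\le\sigma_0$ define
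$$X_i^*=[X_i]_\sigma+\sigma\big((1-\tau)V_i+\tau\zeta_i/2\big).$$

The vectors $X$, $X^\sigma$ and $X^*$ lie in the same cubes, on which $\beta$ is constant. Also $h(X^*)\ge h(X^\sigma)+kn\log(1-\tau)$ and $h(X^\sigma)\ge h(X)\ge nh(\mu)$. Hence the laws satisfy
$$D(X^*\|\beta)\le Cn\tau,\qquad D(X\|X^\sigma)=h(X^\sigma)-h(X)\le n\tau^4.$$
Marton's inequality, applied within each cube, gives $|\Phi(X^\sigma)-\Phi(X)|\le Cn\sigma\tau^2$.

Below, $o(1)$ tends to zero with $\sigma$, uniformly in $r$. Let $Y^*$ be the image of $X^*$ under its optimal map. Lemma 2.1 and the almost everywhere continuity of $T_{\beta_0}$ give
$$\mathbb E|Y^*-W|_1\le Cn(\tau^{1/8}+o(1)).$$
We have $X^*-X^\sigma=\sigma\tau(\zeta/2-V)$, and $V$ is centred and independent of $(X,W)$. Since $\mathbb E\,c_n(X^\sigma,Y^*)\ge\Phi(X^\sigma)$, the mean value theorem gives
$$\Phi(X^*)\ge\Phi(X)+\tfrac{\sigma\tau}2\,\mathbb E[\zeta\cdot u(X,W)]-Cn\sigma\tau(\tau^{1/8}+o(1)).\tag{2.4}$$

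On the other hand, $X_0$ has a density, so the Riemann–Lebesgue lemma gives $\mathbb E[([X_0]_\sigma-X_0)\cdot u(X_0,Y_0)]=\sigma\,o(1)$. Expanding at $X$,
$$\Phi(X^*)\le\mathbb E\,c_n(X^*,Y)\le n\bar c(\mu,\nu)+\tfrac{\sigma\tau}2\,\mathbb E[\zeta\cdot u(X,Y)]+n\sigma\,o(1).\tag{2.5}$$

Compare (2.4) with (2.5) and divide by $n\sigma\tau$. Let $r\to\infty$, so that $\Phi(X)/n\to\bar c(\mu,\nu)$, and then let $\sigma\to0$. By (2.1),
$$\frac1l\sum_{i=1}^l\mathbb E|Y_i-W_i|\le C\tau^{1/8}.$$
As $W$ is a function of $X$ and $\tau$ is arbitrary, $Y_0$ is a function of $X$. So every optimal coupling is given by an equivariant map. The average of two different such couplings would be optimal and not of this form, which proves uniqueness. □

## 3. Stationary sources without an optimal map

We construct sources on longer and longer blocks. Given the source, the optimally coupled target will be close to one of $q$ widely separated points, all about equally likely. These ties make the source degenerate in only $q$ directions per block. When blocks are merged, the number of such directions per site decreases, while the separation of the points is almost preserved.

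In this section $\|\cdot\|$ is the maximum norm, $V_q=\{e_1,\dots,e_q\}\subset\mathbb R^q$, and $[q]=\{1,\dots,q\}$. For a coupling with $Y\sim p^n$, its *deficit* is $\mathbb E\,c_n(X,Y)-\Phi(X)$.

The first lemma is a coordinatewise form of a familiar stability estimate; compare Li and Nochetto (2021).

**Lemma 3.1.** *Let $X,X'\in E^n$ have the same law. If $(X,Y)$ and $(X',Y)$ have deficit at most $\delta$, then $\mathbb E|X_i-X_i'|\le C\sqrt\delta$ for every $i$.*

**Proof.** Take Kantorovich potentials $\phi$ and $\psi(y)=\inf_x(c_n(x,y)-\phi(x))$. The gap $G(x,y)=c_n(x,y)-\phi(x)-\psi(y)$ is nonnegative, and its mean is the deficit. For a coordinate direction $e$ at site $i$ and $0<t\le1$,
$$\psi(y\pm te)\le\psi(y)+G(x,y)\pm t\,\partial_ec(x_i,y_i)+C_0t^2.$$
Use this for $x$ and $x'$ with opposite signs. It gives
$$t\,|\partial_ec(x_i,y_i)-\partial_ec(x_i',y_i)|\le G(x,y)+G(x',y)+R(y),$$
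where $R(y)=2\psi(y)-\psi(y+te)-\psi(y-te)+2C_0t^2$ is nonnegative by semiconcavity.

The function $\psi$ is $C$-Lipschitz in direction $e$. So the integral of $R$ over $y_i$ in a fixed cube containing $E_2$ is at most $Ct^2$. Since $p$ has a bounded density, $\mathbb ER(Y)\le Ct^2$. Take $t=\sqrt\delta$ and use (2.1). The case $\delta>1$ is trivial. □

**Definition 3.2.** A *design* with parameters $(n,q,w,\varepsilon,K,\gamma,\theta)$, where $K\ge1$, is a coupling $(X,Y)$ with $X\in E^n\cap\theta\mathbb Z^{kn}$ and $Y\sim p^n$, together with the following data. Each value $x$ of $X$ is declared *active* or *idle*, and each active value carries an affine map $F_x:\mathbb R^{kn}\to\mathbb R^q$. Write $z(x,y)=F_x(u(x,y))$ and $z=z(X,Y)$. We require:

* **(D1)** The deficit is at most $C_1n\theta$, where $C_1=4k\sup\|u\|$.
* **(D2)** Values at distance less than $\gamma$ have the same status and the same map. In absolute value, the linear coefficients of $F_x$ are at most $K/n$ and its constant terms are at most $K$.
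* **(D3)** $\mathbb P(\text{idle})\le\varepsilon$.
* **(D4)** $\mathbb E[\operatorname{dist}(z,V_q)^2;\text{active}]\le w^2$ and $\mathbb E\big[\|\mathbb E[z\mid X]-\mathbf 1/q\|;\text{active}\big]\le w$.

Moving each coordinate of the source of an optimal coupling by at most $2\theta$ gives (D1). The failure of (a) enters only through the next lemma, which is proved in Appendix A.

**Lemma 3.3.** *Suppose that (a) fails. There is a compact $E\subset E_1$ with the following property. For all $w,\varepsilon>0$ there are $n,K,\gamma$ such that designs with parameters $(n,2,w,\varepsilon,K,\gamma,\theta)$ exist for all small $\theta$. Their sources stay at a distance from $\partial E$ that is bounded below independently of $\theta$.*

Merging uses a combinatorial lemma, proved in Appendix B. For a word $a\in[q]^r$ put $e_a=(e_{a_1},\dots,e_{a_r})$.

**Lemma 3.4.** *Let $r$ be large, $2\le q\le q'\le(\log2r)^{1/5}$ and $q'\ge100$. There are disjoint classes $\mathcal A\subset[q]^r$ of $q'$ words each, and a function $\Psi$ on $(\mathbb R^q)^r$ which is the maximum of finitely many $r^{43}$-Lipschitz affine functions, such that:*

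*(i) The classes cover all but a fraction $4/q'$ of the words.*

*(ii) Two different words of a class agree in a fraction of positions that is within $q'^{-2}$ of $1/q$.*

*(iii) Let $N_{\mathcal A}$ be the closed $r^{-50}$-neighbourhood of $\operatorname{conv}\{e_b:b\in\mathcal A\}$. One of the affine functions, $\ell_{\mathcal A}$, satisfies $\Psi=\ell_{\mathcal A}$ on $N_{\mathcal A}$ and*
$$\Psi\ge\ell_{\mathcal A}+e^{-r^2}\operatorname{dist}(\cdot,N_{\mathcal A}).$$

We now fix the parameters. Starting from a large integer $m_0$ and $q_0=2$, put
$$m_{j+1}=\lfloor m_j^{1.005}\rfloor,\qquad q_{j+1}=\lfloor(\log m_j)^{1/5}\rfloor,\qquad w_j=m_j^{-60},\qquad\varepsilon_j=6/q_{\max(j,1)}.$$
Lemma 3.3 gives $n_0,K_0,\gamma_0$. For a large integer $A$, chosen last, put
$$n_{j+1}=m_jn_j,\qquad\theta_j=2^{-Am_j^3},\qquad\gamma_{j+1}=\theta_j^2,$$
$$K_{j+1}=K_j\,\frac{q_j+1}{q_j-1}\,(1-3\varepsilon_j)^{-1}(1-3/q_{j+1})^{-1}.$$
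The $q_j$ grow geometrically, and $\log n_j/\log m_j\to200$. Therefore
$$\sup_jK_j<\infty,\qquad\sum_j\frac{q_j\log(1/\theta_{j+1})}{n_j}<\infty.\tag{3.1}$$
For a design of level $j$, put $\mathcal H_j=H(X)/n_j+k\log\theta_j$, where $H$ is Shannon entropy.

**Proposition 3.5 (Merging).** *If $m_0$ and then $A$ are chosen large enough, the design of level $0$ extends to a sequence of designs of all levels, with the following properties. The source of level $j+1$ can be coupled to within $\theta_j^{1/3}$ of a concatenation of $m_j$ independent copies of the source of level $j$. Moreover,*
$$\mathcal H_{j+1}\ge\mathcal H_j-4q_j\log(1/\theta_{j+1})/n_j.$$

**Proof.** We drop the index $j$ and write primes for $j+1$. The letter $\Lambda$ denotes quantities of the form $C(nKe^{m^2}/\gamma)^C$, of which finitely many occur. Since $m_{j-1}/m_j$ is small, our choices make each of them at most $\theta^{-1/100}$, for all $j$. All sources stay in $E$, because $\sum_j\theta_j^{1/3}$ is small.

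*Step 1: the joint reading.* Let $(X,Y)$ now be the concatenation of $m$ independent copies of the design. Its deficit is at most $\Lambda\theta$. Put $r=\lfloor(1-2\varepsilon)m\rfloor$, and let $\mathcal E$ be the event that at least $r$ of the first $m-1$ copies are active. Chebyshev's inequality gives $\mathbb P(\mathcal E^c)\le4/(\varepsilon m)$.

On $\mathcal E$, let $\mathbf z=(z_1,\dots,z_r)$ list the values of $z$ for the first $r$ active copies. Off $\mathcal E$ put $\mathbf z=0$. Thus
$$\mathbf z(x,y)=A_xu(x,y)+t_x,$$
and $A_x$ ignores the last copy. By (D2), values at distance less than $\gamma$ have the same $(A_x,t_x)$ and agree on whether $\mathcal E$ occurs.

Given $\mathcal E$, the selected copies are i.i.d. Let $e_{a_i}$ be a vertex nearest to $z_i$. Conditionally on $\mathcal E$, (D4) gives
$$\mathbb E\|z_i-e_{a_i}\|^2\le2w^2,\qquad\mathbb E\max_s|\mathbb P(a_i=s\mid X)-1/q|\le4w.\tag{3.2}$$
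Hence the means $\bar e_s=\mathbb E[z_i\mid a_i=s,\mathcal E]$ satisfy $\|\bar e_s-e_s\|\le2w\sqrt q$. For a word $b$ write $\bar e_b=(\bar e_{b_i})_i$.

*Step 2: reading a word within its class.* Apply Lemma 3.4, and put
$$G_b(\mathbf z)=\frac q{(q-1)r}\sum_{i=1}^r(z_{i,b_i}-1/q).\tag{3.3}$$
For a class $\mathcal A$, the matrix $\Gamma=(G_b(\bar e_{b'}))_{b,b'\in\mathcal A}$ differs from the identity by at most $3q'^{-2}$ in each entry. So $\|\Gamma^{-1}\|\le(1-3/q')^{-1}\le2$.

The affine map $\Pi_{\mathcal A}=\Gamma^{-1}(G_b)_{b\in\mathcal A}$ takes the points $\bar e_b$, $b\in\mathcal A$, bijectively to $V_{q'}$. Given $a$, the $z_i$ are independent with means $\bar e_{a_i}$. Adding variances and using (3.2), we obtain
$$\sum_{\mathcal A}\mathbb E\big[\|\Pi_{\mathcal A}\mathbf z-\Pi_{\mathcal A}\bar e_a\|^2;\ \mathcal E,\ a\in\mathcal A\big]\le64q'w^2/m.\tag{3.4}$$

Let $\mathcal J$ be the event that $\mathcal E$ occurs and at least two of the $z_i$ have distance $1/50$ or more from $V_q$. Then $\mathbb P(\mathcal J)\le(5000mw^2)^2\le w^2/m$. We claim that on $\mathcal E$,
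$$\operatorname{dist}(\mathbf z,\operatorname{conv}\{e_b:b\in\mathcal A\})\le\tfrac1{100}\quad\Longrightarrow\quad a\in\mathcal A\ \text{ or }\ \mathcal J\text{ occurs}.\tag{3.5}$$

Let $\mathbf z$ be within $1/100$ of $\sum_b\lambda_be_b$. If some $\lambda_b\ge0.6$, then $a=b$. Otherwise $\sum\lambda_b^2\le0.6$. Put $\lambda^i_s=\sum_{b:b_i=s}\lambda_b$. By (ii), the average over $i$ of $\sum_s(\lambda_s^i)^2$ is at most $0.55+0.45\cdot0.6=0.82$. So at least $0.08r$ positions have $\max_s\lambda_s^i\le0.95$, and $\mathcal J$ occurs. This proves (3.5). Under its hypothesis we also have $\operatorname{dist}(\Pi_{\mathcal A}\mathbf z,V_{q'})\le8$.

*Step 3: labels.* For a value $x$ in $\mathcal E$ put
$$\pi_x(b)=\mathbb P(a=b,\ \|\mathbf z-e_b\|\le m^{-50}\mid X=x).$$
When this event occurs with $b\in\mathcal A$, set $\mathcal L=\mathcal A$ with probability $\min_{b'\in\mathcal A}\pi_x(b')/\pi_x(b)$, using independent randomness. In all other cases set $\mathcal L=\text{idle}$. Given $X$ and $\mathcal L=\mathcal A$, the word $a$ is then uniform on $\mathcal A$.

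Given $X$, the $a_i$ are independent. So by (3.2) and (i),
$$\mathbb P(\mathcal L=\text{idle})\le\mathbb P(\mathcal E^c)+\frac4{q'}+q'\,\mathbb E\Big[\sum_b|\pi_X(b)-q^{-r}|;\mathcal E\Big]\le\frac4{\varepsilon m}+\frac4{q'}+q'(4qmw+2m^{-19})\le\varepsilon'.$$

Choose an affine piece $\ell$ of $\Psi$ with $\ell(\mathbf z)=\Psi(\mathbf z)$, and let $\omega$ be its slope. When $\mathcal L=\mathcal A$ we have $\mathbf z\in N_{\mathcal A}$, and we take $\ell=\ell_{\mathcal A}$.

Define $\xi\in\mathbb R^{kn'}$ as follows. All coordinates except the last are uniform on $\theta'\mathbb Z\cap[0,\theta)$, independent of each other and of everything else. The last coordinate records $\mathcal L$ injectively as a point of $\gamma'\mathbb Z\cap[0,\theta)$. This is possible because $1/\theta>q^m$.

Let $S=(X,\mathcal L,\ell,\xi)$. It takes finitely many values, and we call it *active* if $\mathcal L$ is a class. Let $P_0$ be the law of $(S,Y)$, and put
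$$\Xi(S)=X-\theta^{1/2}A_X^{\mathsf T}\omega+\xi.$$

*Step 4: cheap couplings respect the labels.* Let $P$ be any coupling of the law of $S$ with $p^{n'}$. Glue it to $P_0$ along $Y$, and denote its first component by $S^*=(X^*,\mathcal L^*,\ell^*,\xi^*)$. Put $\mathbf z^*=\mathbf z(X^*,Y)$. Let $\delta^*$ be the deficit of $(X^*,Y)$, and put
$$B^*=\mathbb E[\Psi(\mathbf z^*)-\ell^*(\mathbf z^*)]\ge0.$$
By Lemma 3.1 and (D2),
$$\mathbb E\|\mathbf z^*-\mathbf z\|+\mathbb P(\mathcal E^*\triangle\mathcal E)\le\Lambda\sqrt{\delta^*+\theta}.\tag{3.6}$$
Taylor's formula gives
$$c_{n'}(\Xi(s),y)=c_{n'}(x,y)-\theta^{1/2}\ell(\mathbf z(x,y))+\theta^{1/2}\ell(t_x)+O(\Lambda\theta).$$
The third term depends only on $s$. Since $\ell(\mathbf z)=\Psi(\mathbf z)$ and $\Psi$ is Lipschitz, (3.6) implies
$$\begin{aligned}\mathbb E_Pc_{n'}(\Xi,Y)-\mathbb E_{P_0}c_{n'}(\Xi,Y)&\ge\delta^*+\theta^{1/2}B^*-\Lambda\theta^{1/2}\sqrt{\delta^*+\theta}-\Lambda\theta\\&\ge\tfrac12\delta^*+\theta^{1/2}B^*-\Lambda\theta.\end{aligned}\tag{3.7}$$

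*Step 5: restoring exact optimality.* We correct the source in $q'$ directions so that the ties stay balanced. The device is related to the lemma of Brøndsted and Rockafellar (1965) and to the multipliers of vector quantile regression (Carlier, Chernozhukov and Galichon 2016).

For active $s$ with label $\mathcal A$, write
$$z'(s,y)=\Pi_{\mathcal A}\mathbf z(x,y)=A_s'u(x,y)+t_s'.$$
For idle $s$ put $A'_s=0$ and $t'_s=0$. Let $g=(g_s)$ range over families in $\mathbb R^{q'}$ with $\|g_s\|\le\theta^{3/4}$ and $g_s=0$ for idle $s$. Put
$$J(g,P)=\mathbb E_P\big[c_{n'}(\Xi(S)+A_S'^{\mathsf T}g_S,Y)+g_S\cdot(t_S'-\mathbf 1/q')-\Lambda_0|g_S|^2\big].$$
Here $\Lambda_0$ is a quantity of type $\Lambda$, large enough to make $J$ concave in $g$. The function $J$ is affine and continuous in $P$, and both variables range over compact convex sets. So there is a saddle point $(g,P)$, which we now fix.

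Since $P$ minimizes $J(g,\cdot)$, it is an optimal coupling for the source $\Xi(S)+A_S'^{\mathsf T}g_S$. For a coupling $Q$, define the imbalance
$$I(Q)=\mathbb E_Q\big[\,|\mathbb E_Q[z'\mid S]-\mathbf 1/q'|_1;\ \text{active}\big].$$
Taylor's formula gives
$$\max_{\tilde g}J(\tilde g,Q)=\mathbb E_Qc_{n'}(\Xi,Y)+\theta^{3/4}I(Q)+O(\Lambda\theta).$$
The coupling $P$ minimizes the left side. Comparing it with $P_0$ and using (3.7),
$$\tfrac12\delta^*+\theta^{1/2}B^*+\theta^{3/4}I(P)\le\theta^{3/4}I(P_0)+\Lambda\theta.$$

Under $P_0$ the word $a$ is uniform on its class, given an active $S$. So (3.4) gives $I(P_0)\le8q'^{3/2}w/\sqrt m$. We conclude that
$$\delta^*\le\Lambda\theta^{3/4},\qquad B^*\le\Lambda\theta^{1/4},\qquad I(P)\le8q'^{3/2}w/\sqrt m+\Lambda\theta^{1/4}.\tag{3.8}$$

By (iii), (3.6) and (3.8), the following holds outside an event of probability $\Lambda\theta^{1/4}$: if $S^*$ is active, then $\mathcal E$ occurs and $\mathbf z$ is within $1/100$ of the hull of the class $\mathcal L^*$. Now (3.4), (3.5) and (3.6) give
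$$\mathbb E_P[\operatorname{dist}(z',V_{q'})^2;\text{active}]\le64(q'+1)w^2/m+\Lambda\theta^{1/4}.\tag{3.9}$$

*Step 6: the new design.* The corrected source has the form $X+\xi+A_X^{\mathsf T}\zeta$, where $\zeta=\zeta(S)\in\mathbb R^{rq}$ and $\|\zeta\|\le\Lambda\theta^{1/2}$. Round $\zeta$ to a point $\hat\zeta\in\theta'^2\mathbb Z^{rq}$, and then round $A_X^{\mathsf T}\hat\zeta$ to a nearest point $\Delta\in\theta'\mathbb Z^{kn'}$. Put
$$X'=X+\xi+\Delta,$$
and couple it to $Y$ through $P$. The rounding error is at most $2\theta'$, which gives (D1). Also $\|X'-X\|\le\Lambda\theta^{1/2}\le\theta^{1/3}<\gamma/4$.

Two values of $X'$ at distance less than $\gamma'$ therefore have the same $(A_X,t_X)$. The last coordinate of $\Delta$ is zero, so the last coordinate of $X'$ lies in $\gamma'\mathbb Z$ and determines $\mathcal L$. The two values thus have the same label as well.

Declare $X'$ active if $\mathcal L=\mathcal A$ is a class, and put $F'_{X'}(v)=\Pi_{\mathcal A}(A_Xv+t_X)$. The bounds in (D2) follow from (3.3), the bound on $\Gamma^{-1}$ and the definition of $K'$. Condition (D3) was shown in Step 3. Replacing $u(X,Y)$ by $u(X',Y)$ changes $z'$ by at most $\Lambda\theta^{1/2}$. So (3.8), (3.9) and Jensen's inequality give (D4) with the value $wm^{-1/3}\le w'$.

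Finally, $X'$ determines $A_X$. Together with $\hat\zeta$ it determines $\Delta$, hence $X+\xi$, and hence both $X$ and $\xi$. Therefore
$$H(X')\ge H(X,\xi)-H(\hat\zeta)\ge H(X)+(kn'-1)\log(\theta/\theta')-mq\log(3\theta'^{-2}).$$
Dividing by $n'=mn$ gives the entropy bound. □

**Theorem 3.6 (Nonexistence of optimal maps).** *If (a) fails, there is an ergodic admissible $\mu$ with no optimal map to $\nu$.*

**Proof.** A uniform point of the odometer $\varprojlim\mathbb Z/n_j\mathbb Z$ defines nested stationary partitions of $\mathbb Z$ into intervals of length $n_j$, which we call $j$-blocks. Let $X^{(0)}$ consist of independent sources of level $0$ on the $0$-blocks. Obtain $X^{(j+1)}$ from $X^{(j)}$ by applying the coupling of Proposition 3.5 independently in each $(j+1)$-block.

Given the odometer, the $j$-blocks of $X^{(j)}$ are i.i.d. sources of level $j$. The processes $X^{(j)}$ converge uniformly to a stationary process $X$, with $\|X-X^{(j)}\|\le2\theta_j^{1/3}$. Its law $\mu$ is ergodic, being a factor of the product of an odometer and an i.i.d. process.

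Add to $X^{(j)}$ independent noise that is uniform on cubes of side $\theta_j$. Conditioning on the odometer shows that the resulting process has entropy rate at least $\mathcal H_j$. By (3.1), $\inf_j\mathcal H_j>-\infty$. Block entropies are upper semicontinuous under weak convergence on compact sets, so $h(\mu)\ge\inf_j\mathcal H_j$. Thus $\mu$ is admissible.

Suppose that $Y=S(X)$ is an optimal map. The i.i.d. process $Y$ is independent of the odometer, by disjointness. Let $\Phi_j$ be the value of $\Phi$ for the source of level $j$. Coupling the $j$-blocks optimally and independently gives
$$\bar c(\mu,\nu)\le\Phi_j/n_j+C\theta_j^{1/3}.$$

Write $n=n_j$ and condition on $\{1,\dots,n\}$ being a $j$-block. By stationarity, conditional expectations of averages over this block equal unconditional expectations at the origin. Hence $(X^{(j)},Y)$, restricted to the block, is a coupling of the source of level $j$ with $p^n$ whose deficit is at most $Cn\theta_j^{1/3}$. This bound tends to zero.

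Glue this coupling along $Y$ to the design $(\hat X,Y)$ of level $j$. By Lemma 3.1,
$$\max_{1\le t\le n}\mathbb E|\hat X_t-X_t|\to0\qquad(j\to\infty).$$

Fix $\delta>0$. As $Y_0$ is a function of $X$, there is a bounded Lipschitz function $f$ with $\mathbb E|Y_0-f(X_{-l},\dots,X_l)|<\delta$. Put $\hat Y_t=f(\hat X_{t-l},\dots,\hat X_{t+l})$ for $l<t\le n-l$, and $\hat Y_t=0$ otherwise. Then $\mathbb E|Y-\hat Y|_1\le n(\delta+o(1))$. By (D2),
$$\mathbb E[\|z(\hat X,Y)-z(\hat X,\hat Y)\|;\text{active}]\le CK_j(\delta+o(1)).$$
Since $z(\hat X,\hat Y)$ is a function of $\hat X$, it follows that
$$\mathbb E\big[\|z-\mathbb E[z\mid\hat X]\|;\text{active}\big]\le2CK_j(\delta+o(1)).$$
By (D3) and (D4), the left side is at least $(1-\varepsilon_j)(1-1/q_j)-2w_j$, which tends to $1$. The $K_j$ are bounded and $\delta$ is arbitrary. This is a contradiction. □

Theorems 2.2 and 3.6 prove Theorem 1.1.

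## 4. Optimal maps for random fields

Let $G$ be a countably infinite amenable group with Følner sequence $(F_n)$, and let $\nu=p^G$. Put
$$h(\mu)=\inf_Fh(X_F)/|F|,$$
where the infimum is over finite sets. This is also the limit along $(F_n)$, by the infimum rule (Downarowicz, Frej and Romagnoli 2016) applied to the discretized fields $[X]_\sigma$. The proof of Theorem 3.3 of Rüschendorf and Sei (2012) gives $\bar c(\mu,\nu)=\lim\Phi(X_{F_n})/|F_n|$.

**Theorem 4.1 (Optimal maps for random fields).** *Theorem 1.1 holds for $G$-stationary random fields.*

**Proof.** For (a)⇒(b), only the partition into $l$-blocks has to be replaced. The group can be tiled by translates of finitely many shapes, each as invariant as we wish (Downarowicz, Huczek and Zhang 2019). Partition $F_n$ into the tiles it contains and $o(|F_n|)$ single sites. Let $\beta$ be the product of the laws of $X^{\sigma_0}$ on these pieces.

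For sufficiently invariant shapes and small $\sigma_0$, the entropy of $\beta$ is at most $|F_n|(h(\mu)+\tau^4)$ for large $n$. There are only finitely many shapes, so the terms $o(1)$ remain uniform in $n$. The proof of Theorem 2.2 now applies unchanged.

For (c)⇒(a), take a free ergodic action of $G$ of entropy zero, which exists by the same paper. By the theorem of Ornstein and Weiss (1980), it is orbit equivalent to the odometer of Theorem 3.6. This gives nested equivariant partitions of $G$ into ordered $j$-blocks of size $n_j$. Each $(j+1)$-block is a concatenation of $m_j$ $j$-blocks, and the blocks containing the identity exhaust $G$.

Construct $X$ as before. It is ergodic. All but $o(|F_n|)$ sites of $F_n$ lie, in expectation, in $j$-blocks contained in $F_n$, so the entropy estimate is unchanged.

An i.i.d. field is independent of a zero-entropy action in every joining (Glasner, Thouvenot and Weiss 2000). We can therefore run the last part of the proof of Theorem 3.6 on the block of the identity, conditionally on the partitions, and then take expectations. By invariance, expected block averages again equal expectations at the identity. The expected fraction of sites whose fixed finite neighbourhood leaves the block tends to zero. The same contradiction follows. □

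## 5. Cross-curvature and examples

Assume (L), and let $c$ be $C^4$. By Kim and McCann (2012, Section 2), condition (C) implies that the cross-curvature of $c$ is nonnegative on $E_1\times E_2$. The converse holds when the sets $\nabla_yc(E_1,y)$ are convex. This gives the following.

**Corollary 5.1.** *Let $c$ be $C^4$. If the cross-curvature is negative somewhere on $E_1\times E_2$, then some ergodic admissible source has no optimal map to $\nu$. If all sets $\nabla_yc(E_1,y)$ are convex, then (b) holds if and only if the cross-curvature is nonnegative and (L) holds.*

**Example 5.2.** For $c(x,y)=|x-y|^2/2$ on $E_1=\mathbb R^k$, the function in (C) is affine. So every admissible source has an optimal map to $p^{\mathbb Z}$ if and only if $p$ is log-concave. An arbitrarily small smooth perturbation of the uniform law on $[0,1]$ can destroy this property.

**Example 5.3.** Let $p$ be uniform on $[0,1]$, let $E_1=(1,\infty)$, and let $c(x,y)=|x-y|^s/s$ with $s>1$. The cross-curvature has the sign of $s-2$, so (C) holds exactly when $s\ge2$. The density of $u(x,Y)$ is proportional to $v^{(2-s)/(s-1)}$ on an interval, so (L) holds exactly when $s\le2$. Thus $s=2$ is the only exponent for which optimal maps always exist.

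**Example 5.4.** Let $c$ be half the squared Riemannian distance on a small coordinate ball $E_1\supset E_2$. On the diagonal, the cross-curvature is a positive multiple of the sectional curvature (Loeper 2009; Kim and McCann 2012). So on hyperbolic space, every target of our class has an ergodic admissible source without an optimal map.

On the sphere, the convexity in (C) holds (Kim and McCann 2012). Condition (L) holds, for instance, for the density proportional to $\exp(-|y-y_0|^2/s^2)$ on $\{|y-y_0|\le s\}$ when $s$ is small. For such targets (b) holds.

## Appendix A. Proof of Lemma 3.3

We first find $N$, a point $\mathbf x=(x_0,\dots,x_0)\in E_1^N$, a polytope $P\subset\mathbb R^{kN}$, an affine function $f$ and an event $\mathcal R$ of positive $p^N$-measure. The event has the form
$$\{u(\mathbf x,y)\in P\}\qquad\text{or}\qquad\{u(\mathbf x,y)\in P,\ c_N(\mathbf x,y)-c_N(\mathbf x',y)\le t_0\}.$$
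Given $\mathcal R$, the variable $f(u(\mathbf x,Y))$ will be symmetric about $1/2$ and as close to $\{0,1\}$ in mean square as we wish.

In both cases below $N=2M$. For $v_0,h\in\mathbb R^k$ and a closed cube $Q$ centred at $0$, the polytope is
$$P=\{(v_1,\dots,v_M,v_1',\dots,v_M'):\ \exists t\in[-1,1]\ \forall i,\ \ v_i\in v_0+th+Q,\ \ v_i'\in v_0-th+Q\}.$$
The symmetry of $f$ comes from exchanging $v$ and $v'$.

*Case 1: (L) fails at $x_0$.* Let $\rho$ be the law of $u(x_0,Y_0)$, with density $\varrho$. There are $v_0$, $h$ and a cube $Q$ with an edge parallel to $h$ such that
$$\varphi(t)=\rho(v_0+th+Q)\,\rho(v_0-th+Q)$$
satisfies $\varphi(1)>\varphi(0)$.

Otherwise, Lebesgue differentiation would give $\varrho(v)^2\ge\varrho(v+h)\varrho(v-h)$ for almost all $(v,h)$. We use the Prékopa–Leindler inequality in the form of Brascamp and Lieb (1976):
$$\int\operatorname*{ess\,sup}_h\sqrt{f_1(v+h)f_2(v-h)}\,dv\ge\Big(\int f_1\int f_2\Big)^{1/2}.$$
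It would give $\rho(\frac{B+B'}2)^2\ge\rho(B)\rho(B')$ for compact $B,B'$. The continuous functions $v\mapsto\rho(v+Q)$ would then be log-concave. Shrinking $Q$ would show that $\rho$ is log-concave, contrary to assumption.

The function $\varphi$ is even and continuous. Rescale $h$ by the smallest maximizer of $\varphi$ on $[0,1]$, so that $\varphi(t)<\varphi(1)$ for $|t|<1$.

Let $d$ be the conditional mean of $h\cdot v$ on $Q_+=v_0+h+Q$ minus its conditional mean on $Q_-=v_0-h+Q$. The two cubes have the same cross-section, so $d\ge0$. Equality would force $\rho(Q_+\triangle Q_-)=0$. Since $Q_+\cap Q_-\subset v_0+Q$, this would give $\varphi(0)\ge\varphi(1)$. Hence $d>0$. Put
$$f=\frac12+\frac1{2dM}\sum_ih\cdot(v_i-v_i'),$$
which is bounded on $P$ uniformly in $M$.

For a compact interval $J\subset[-1,1]$ put $\varphi(J)=\rho(v_0+Jh+Q)\rho(v_0-Jh+Q)$. The part of $P$ arising from $t\in J$ has mass at most $\varphi(J)^M$, while $P$ has mass at least $\varphi(1)^M$.

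Fix $\epsilon>0$. For $J=[1-\tau,1]$ and small $\tau$, Hoeffding's inequality bounds the mass of $\{|f-1|>\epsilon\}$ in that part by $2\varphi(J)^Me^{-\kappa M}$, where $\kappa>0$ does not depend on $\tau$. For small $\tau$ this is $o(\varphi(1)^M)$. The interval $[-1,-1+\tau]$ is symmetric. The remaining interval is covered by finitely many $J$ with $\varphi(J)<\varphi(1)$. So, given $P$, the variable $f$ concentrates on $\{0,1\}$ as $M\to\infty$.

*Case 2: (L) holds, and (C) fails at $x_0,x_0'$.* We use two sites, as in the observation of Kim and McCann (2012) that negative cross-curvature violates the Ma–Trudinger–Wang condition in products.

Let $g$ be the nonconvex function in (C). There are points $v_0\pm h$ in the interior of $U_{x_0}$ such that
$$\chi(t)=g(v_0+th)+g(v_0-th)$$
satisfies $\chi(1)<\chi(0)$. After rescaling $h$, we have $\chi(t)>\chi(1)$ for $|t|<1$. Take
$$M=1,\qquad\mathbf x'=(x_0',x_0'),\qquad t_0=\chi(1)+\tau,\qquad f=\tfrac12+\frac{h\cdot(v-v')}{4|h|^2}.$$
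The event $\mathcal R$ has positive measure. As $\tau$ and $Q$ shrink, it shrinks to the two points $(v_0\pm h,v_0\mp h)$, where $f$ equals $1$ and $0$.

*The design.* Let $E$ be a compact neighbourhood of $x_0$ and, in Case 2, of $x_0'$. Write $P=\bigcap_l\{\omega_l\cdot v\le s_l\}$ with $\omega_l\neq0$. For small $\eta>0$, give weight $0$ to $\mathbf x$, weight $\eta s_l$ to $\mathbf x-\eta\omega_l$, and in Case 2 weight $t_0$ to $\mathbf x'$.

Let $X$ be the point of this finite set that minimizes $c_N(\cdot,Y)$ plus its weight, with ties resolved in favour of $\mathbf x$. By Kantorovich duality $(X,Y)$ is optimal. As $\eta\to0$, the indicator of $\{X=\mathbf x\}$ tends almost surely to that of $\mathcal R$. Fix $\eta$ small.

Concatenate so many independent copies that, with probability at least $1-\varepsilon$, one of them equals $\mathbf x$. In that case declare the source active, and read $(f,1-f)$ from the first such copy. Then (D3) holds, and (D4) holds with room to spare.

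Let $\gamma$ be half the least distance between values of the source, and choose $K$ large enough for (D2). Rounding the source to $\theta\mathbb Z^{kn}$, for small $\theta$, gives the design. □

## Appendix B. Proof of Lemma 3.4

We separate words by random linear equations. That solutions of such equations lie far apart is familiar from random coding and from number partitioning (Gamarnik and Kızıldağ 2023).

*Linear equations.* Put $R=r^{20}$ and $N_0=10R\sqrt{rq'}$. Let $M$ be the largest integer with $N_0^M\le q^r/q'^3$, so that $M\le r\log q/(20\log r)$. Let $L:(\mathbb R^q)^r\to\mathbb R^M$ be linear, with independent entries that are each a sum of $R^2$ fair signs.

Fix a word $a$. With probability at least $1-1/q'$, the point $L(e_a)$ lies in the Euclidean ball of radius $R\sqrt{Mrq'}$. By a volume estimate, this ball contains at most $N_0^M$ lattice points.

If $b$ differs from $a$ in $d\ge1$ positions, each coordinate of $L(e_a)-L(e_b)$ is a sum of $2dR^2$ fair signs. Hence
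$$\mathbb P(L(e_a)=L(e_b))\le(R\sqrt d)^{-M}.$$
Call $b\neq a$ *atypical* for $a$ if the pair violates (ii). For uniform $b$, this has probability at most $2e^{-2r/q'^4}$ by Hoeffding's inequality.

The probability that $d\le r/4$ is at most $q^{-r/20}$. For $q=2$ this follows from Hoeffding's bound $e^{-r/8}$, and for $q\ge3$ from the bound $2^rq^{-3r/4}$. Since $q^r<q'^3N_0^{M+1}$, the expected number of atypical $b$ with $L(e_b)=L(e_a)$ is at most
$$q'^3N_0(10\sqrt{q'})^M\big(2^{M+1}e^{-2r/q'^4}+r^{M/2}q^{-r/20}\big).$$
Here $r^{M/2}\le q^{r/40}$, $M\log(20\sqrt{q'})=O(r(\log\log r)^2/\log r)$, and $q'^4\le(\log2r)^{4/5}$. So the expression is at most $1/q'$ for large $r$.

Call a word *good* if its image lies in the ball and no word atypical for it has the same image. Fix $L$ for which all but a fraction $2/q'$ of the words are good. Discard the fibres of $L$ that contain fewer than $q'^2$ good words. This removes a further fraction of at most $1/q'$. Any two good words of one fibre satisfy (ii).

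*A decision tree.* We divide the good words by the signs of affine functions, called queries. Each query has absolute value at least $1/2$ at every good word that reaches it.

1. Determine $L(e_a)$ by binary search, with half-integer thresholds.
2. Consider a set of at least $5q'^2$ good words in one fibre. By (ii), there is a position $i$ at which two independent uniform words of the set agree with probability at most $0.6$. No letter has frequency above $0.8$ at this position, so some $B\subset[q]$ has frequency in $[0.2,0.8]$. Use the query $\sum_{s\in B}z_{i,s}-1/2$. Repeat until every set has between $q'^2$ and $5q'^2$ words.
3. From each such set, split off arbitrary subsets $\mathcal A$ of size $q'$, one at a time. Use the query $2\sum_{b\in\mathcal A}G_b-1$, with $G_b$ as in (3.3). It separates $\mathcal A$ from the rest because $G_b(e_b)=1$ and $|G_b(e_{b'})|\le2q'^{-2}$ for the other words $b'$ of the set.

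The subsets obtained in the third stage are the classes. At most a fraction $1/q'$ of the words is left over at that stage, which proves (i) and (ii).

The tree has depth at most $r^{3/2}$. Each query is $r^{42}$-Lipschitz and is bounded by $r^{43}$ on $\{\|z\|\le2\}$. Orient the queries along the path to a leaf so that they are positive in the direction taken. Along the path to $\mathcal A$, they are all at least $1/4$ on $N_{\mathcal A}$.

*The convex function.* For a leaf $t$, let $\ell_t$ be the sum of the oriented queries along its path, where the query at depth $d\ge0$ has weight $r^{-45d}$. Write $\ell_{\mathcal A}$ for the function of the leaf of $\mathcal A$. If another leaf $t$ branches off at depth $d$, then on $N_{\mathcal A}$,
$$\ell_{\mathcal A}-\ell_t\ge r^{-45d}(\tfrac12-3r^{-2})\ge3e^{-r^2}.$$
Let $\Psi$ be the maximum of all the $\ell_t$ and of all the polyhedral functions
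$$\ell_{\mathcal A}+e^{-r^2}\operatorname{dist}(\cdot,N_{\mathcal A}).$$
These distances are at most $2$ on every $N_{\mathcal A'}$, so (iii) follows. □

## References

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. *Comm. Pure Appl. Math.* 44.

Brøndsted, A. and Rockafellar, R. T. (1965). On the subdifferentiability of convex functions. *Proc. Amer. Math. Soc.* 16.

Caffarelli, L. A. (1992). The regularity of mappings with a convex potential. *J. Amer. Math. Soc.* 5.

Carlier, G., Chernozhukov, V. and Galichon, A. (2016). Vector quantile regression: an optimal transport approach. *Ann. Statist.* 44.

Downarowicz, T., Frej, B. and Romagnoli, P.-P. (2016). Shearer's inequality and infimum rule for Shannon entropy and topological entropy. *Contemp. Math.* 669.

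Downarowicz, T., Huczek, D. and Zhang, G. (2019). Tilings of amenable groups. *J. Reine Angew. Math.* 747; arXiv:1502.02413.

Gamarnik, D. and Kızıldağ, E. C. (2023). Algorithmic obstructions in the random number partitioning problem. *Ann. Appl. Probab.* 33.

Glasner, E., Thouvenot, J.-P. and Weiss, B. (2000). Entropy theory without a past. *Ergodic Theory Dynam. Systems* 20.

Gray, R. M., Neuhoff, D. L. and Shields, P. C. (1975). A generalization of Ornstein's $\bar d$ distance with applications to information theory. *Ann. Probab.* 3.

Kim, Y.-H. and McCann, R. J. (2012). Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular). *J. Reine Angew. Math.* 664; arXiv:0806.0351.

Kolesnikov, A. V. (2004). Convexity inequalities and optimal transport of infinite-dimensional measures. *J. Math. Pures Appl.* 83.

Kolesnikov, A. V. and Zaev, D. A. (2017). Optimal transportation of processes with infinite Kantorovich distance: independence and symmetry. *Kyoto J. Math.* 57; arXiv:1303.7255.

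Li, W. and Nochetto, R. H. (2021). Quantitative stability and error estimates for optimal transport plans. *IMA J. Numer. Anal.* 41.

Loeper, G. (2009). On the regularity of solutions of optimal transportation problems. *Acta Math.* 202.

Ma, X.-N., Trudinger, N. S. and Wang, X.-J. (2005). Regularity of potential functions of the optimal transportation problem. *Arch. Ration. Mech. Anal.* 177.

Marton, K. (1986). A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32.

Ornstein, D. S. and Weiss, B. (1980). Ergodic theory of amenable group actions. I: The Rohlin lemma. *Bull. Amer. Math. Soc.* 2.

Rüschendorf, L. and Sei, T. (2012). On optimal stationary couplings between stationary processes. *Electron. J. Probab.* 17; arXiv:1108.4086.

Sei, T. (2013). A Jacobian inequality for gradient maps on the sphere and its application to directional statistics. *Comm. Statist. Theory Methods* 42; arXiv:0906.0874.

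Villani, C. (2009). *Optimal Transport: Old and New.* Springer.
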